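# A short proof of the Berti–Bolle theorem on quasi-periodic solutions of NLS on $\mathbb T^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti and Bolle constructed quasi-periodic solutions of the forced nonlinear Schrödinger equation on $\mathbb T^d$, with a multiplicative potential, finitely differentiable data, and frequencies along a fixed Diophantine direction. We give a short, self-contained proof of their full theorem. We solve the linearized equation on a ball in Fourier space, cut the solution off around one cluster of small divisors, and sweep away the resulting error. This replaces the off-diagonal estimates of Green functions, and it allows a Newton iteration without tame estimates.

## 1. Introduction

### The theorem

Quasi-periodic solutions of
$$\mathrm i u_t-\Delta u+V(x)u=\varepsilon f(\omega t,x,|u|^2)u+\varepsilon g(\omega t,x),\qquad x\in\mathbb T^d,$$
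correspond to functions $u:\mathbb T^\nu\times\mathbb T^d\to\mathbb C$ such that
$$\mathrm i\,\omega\cdot\partial_\varphi u-\Delta u+V(x)u=\varepsilon f(\varphi,x,|u|^2)u+\varepsilon g(\varphi,x).\tag{1}$$
Here $V$ and $f$ are real valued and $g$ is complex valued. The frequency is $\omega=\lambda\bar\omega$, with $\lambda\in\Lambda=[1/2,3/2]$. We assume that, for some $\gamma_0,\beta_0>0$,
$$|\bar\omega\cdot l|\ge 2\gamma_0|l|^{-\nu}\quad(l\in\mathbb Z^\nu\setminus\{0\}),\qquad -\Delta+V\ge\beta_0 .\tag{2}$$
We use Euclidean norms. The Diophantine condition of [BB], written with the maximum norm, implies the one in (2).

**Theorem** (Berti–Bolle [BB, Theorem 1.1]). *There are integers $q>s>d+\nu$, depending only on $d$ and $\nu$, with the following property. Let $V,f,g$ be of class $C^q$ and assume (2). For every sufficiently small $\varepsilon_0>0$ there are a map*
$$u\in C^1\big([0,\varepsilon_0]\times\Lambda;\,H^s(\mathbb T^{\nu+d})\big),\qquad u(0,\lambda)=0,$$
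*and a compact set $\mathcal C_\infty\subset[0,\varepsilon_0]\times\Lambda$ such that:*

* *(a) $u(\varepsilon,\lambda)$ solves (1) for every $(\varepsilon,\lambda)\in\mathcal C_\infty$.*
* *(b) $|\mathcal C_\infty|/\varepsilon_0\ge 1-C\varepsilon_0^{1/(4s+1)}$, with $C$ independent of $\varepsilon_0$.*
* *(c) If $V,f,g$ are $C^\infty$, then $u(\varepsilon,\lambda)\in C^\infty(\mathbb T^{\nu+d})$ for every $(\varepsilon,\lambda)\in\mathcal C_\infty$.*

As in [BB], $u$ and $\mathcal C_\infty$ depend on $\varepsilon_0$, and $\mathcal C_\infty$ is the Cantor-like set left after countably many excisions.

### Previous work

The Newton approach to such problems is due to Craig and Wayne [CW] and to Bourgain [B1, B2], who treated NLS on $\mathbb T^d$ with Fourier multipliers and polynomial nonlinearities. It builds on the multiscale analysis of Fröhlich and Spencer [FS]. For convolution potentials, see also [EK] (analytic nonlinearities) and [YY] (Gevrey nonlinearities).

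The theorem above was proved in [BB]. Berti, Corsi and Procesi [BCP] recast the method as an abstract implicit function theorem, which separates the iteration from the measure estimates. Berti and Maspero [BM] applied that theorem to flat tori, and the monograph [BB2] develops the method for autonomous wave equations. All of these rest on the multiscale proposition of [BB] or a variant of it. I know of no earlier proof of the theorem that avoids it.

### What is new

The contribution is the proof, which has two new ingredients.

1. **Cutting and sweeping (Lemma 2).** We need only one fact about the inverse of the linearized operator on a ball. Applied to a source in the middle of the ball, it almost solves the equation on the whole lattice. We prove this by a direct construction. The only estimate passed from one scale to the next is that, at a nonresonant site, an error can be halved by a local correction.
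2. **An iteration in one norm (Section 6).** We truncate the coefficient of the linearized operator to a short range and let the scales grow slowly. The error then satisfies a single recursion in the Wiener norm. The same recursion gives $C^\infty$ regularity.

These change the proof as follows.

| In [BB] | Here |
|---|---|
| Calculus of matrix decay norms and left inverses (§3) | Not needed |
| Multiscale proposition (§4), with a variant for the initial scales (§7.1) | Lemma 2, covering both cases |
| Partition of all bad sites into separated clusters (§5) | Only the cluster of the source is used |
| Nash–Moser scheme with tame estimates in low and high norms, and a fixed point problem at each step (§7) | The explicit correction (15) and the estimate (17) |
| Further high-norm estimates for $C^\infty$ regularity (§7.3) | Estimate (17) again |

Two known ingredients remain, and both are proved in full. Lemma 1 is Bourgain's cluster lemma [B1, B2]. Lemma 3 condenses the eigenvalue variation argument of [BB, §6] and a counting argument that goes back to Eliasson [E].

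The proof is still an induction on scales. Sweeping is related to the iterated resolvent identity of localization theory [FS, DK], and the use of approximate right inverses in Newton's method is classical [Z]. No result from these references is assumed.

## 2. Clusters on the paraboloid

**Lemma 1.** *There is a constant $c_d$ with the following property. Let $M\ge2$, and join $j,j'\in\mathbb Z^d$ by an edge if $|j-j'|\le M$ and $\big||j|^2-|j'|^2\big|\le M$. Then every connected set has at most $M^{c_d}$ points.*

*Proof.* We show by induction on $n$ that a connected set of affine dimension at most $n$ has at most $M^{c(n)}$ points. Take $c(0)=0$.

Let $R=\lfloor M^{c(n-1)}\rfloor$ and $T=RM$. Let $S$ be connected, of dimension $n$, with more than $R$ points. Let $\pi$ be the orthogonal projection onto $E=\operatorname{span}(S-S)$.

Each $j\in S$ lies in a connected subset of $S$ with exactly $R+1$ points. By induction this subset has dimension $n$. Hence $E$ has a basis of integer vectors $w_1,\dots,w_n$ with
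$$|w_i|\le T,\qquad \big||j+w_i|^2-|j|^2\big|\le T .$$
It follows that $|j\cdot w_i|\le T^2$. The Gram matrix of this basis has entries bounded by $T^2$, and its determinant is a positive integer. By Cramer's rule, the coordinates of $\pi j$ in the basis are bounded by $n!\,T^{2n}$. Thus $|\pi j|\le C_dT^{2d+1}$ for every $j\in S$.

Since $j-j'=\pi j-\pi j'$ for $j,j'\in S$, the diameter of $S$ is at most $2C_dT^{2d+1}$. So $\#S\le M^{c(n)}$ for a suitable $c(n)\ge c(n-1)$. ∎

## 3. Notation

**Constants.** Put $b=\nu+d$ and
$$\chi_0=3c_d+2b+5,\qquad \kappa=1+\frac1{32\chi_0},\qquad \alpha=1-\frac1\kappa .$$
Let $m$ be the least integer with $\chi:=\kappa^m\ge\chi_0$. Put $\tau=\nu\chi+1$ and $\mu=\tau+b$. Fix integers $s,q$ with
$$\alpha s\ge13\mu,\qquad \alpha q\ge 8s+8+b .\tag{3}$$
All these numbers depend only on $d,\nu$. Since $\chi\le2\chi_0$,
$$\alpha<\kappa-1\le\frac1{16\chi},\qquad s\ge208\chi\mu,\qquad q\ge s+3 .\tag{4}$$
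Constants $C$, and the meaning of "large", depend only on $d,\nu,\bar\omega,\gamma_0,\beta_0,V,f,g$.

**Fourier series.** Write $z=(\varphi,x)\in\mathbb T^b$. A *site* is a point $k=(l,j)\in\mathbb Z^\nu\times\mathbb Z^d$, and $e_k=e^{\mathrm ik\cdot z}$. The ball $B(k,N)$ is the set of sites at distance at most $N$ from $k$. The *support* of a function of $z$ always means its Fourier support. We write $P_S$ for the Fourier projection onto a set $S$ of sites, and $\Pi_N=P_{B(0,N)}$.

For vector or matrix valued functions we use the Wiener norm
$$\|w\|=\sum_k|\hat w(k)|,$$
and we use the same symbol for the induced operator norm. The Wiener norm is submultiplicative and dominates the supremum norm. Let $\|w\|_{C^\sigma}$ be the largest supremum norm of a partial derivative of order at most $\sigma$. For $N\ge1$ and integers $\sigma>b$,
$$\|w\|\le C_\sigma\|w\|_{C^\sigma},\qquad \|w-\Pi_Nw\|\le C_\sigma N^{b-\sigma}\|w\|_{C^\sigma},\qquad \|\Pi_Nw\|_{C^\sigma}\le N^\sigma\|w\| .\tag{5}$$
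The first two bounds follow from $|\hat w(k)|\le C_\sigma(1+|k|)^{-\sigma}\|w\|_{C^\sigma}$. The third holds for every $\sigma\ge0$.

**The equation in real form.** Identify $\mathbb C$ with $\mathbb R^2$, so that multiplication by $\mathrm i$ becomes the rotation $J$ by $\pi/2$. Then (1) reads
$$F(u):=Du+Vu-\varepsilon\Phi(z,u)=0,$$
where $D=J\,\omega\cdot\partial_\varphi-\Delta$ and $\Phi(z,u)=f(z,|u|^2)u+g(z)$. The derivative of $F$ at $u$ is $D+a[u]$, where
$$a[u]=V-\varepsilon\,\partial_u\Phi(z,u).$$
The matrix $\partial_u\Phi=fI+2f'uu^{T}$ is real and symmetric. By the chain rule and (5), for $\mathbb R^2$-valued $u$,
$$\|u\|_{C^s}\le1\quad\Longrightarrow\quad \|\partial_u^i\Phi(\cdot,u)\|_{C^s}+\|\partial_u^i\Phi(\cdot,u)\|\le C\qquad(0\le i\le3).\tag{6}$$

We extend linear operators to $\mathbb C^2$-valued functions. For $v\in\mathbb C^2$,
$$D(ve_k)=\big(|j|^2+(\omega\cdot l)Y\big)v\,e_k,\qquad Y=\mathrm iJ .$$
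The matrix $Y$ is Hermitian, with eigenvalues $\pm1$.

**Resonant sites.** A *coefficient* is a trigonometric polynomial $a(z)$ with values in the real symmetric $2\times2$ matrices. For $L=D+a$ and a ball $B$, let $L_B$ be the Hermitian operator $P_BL$ on the functions supported in $B$.

A site $k$ is *$N$-resonant* for $L$ if $L_{B(k,N)}$ has an eigenvalue in $(-N^{-\tau},N^{-\tau})$. For $N\ge3$ we have $\#B(k,N)\le N^{2b}$, so the Cauchy–Schwarz inequality gives
$$\|L_{B(k,N)}^{-1}\|\le N^\mu\qquad\text{if $k$ is not $N$-resonant.}\tag{7}$$

## 4. Cutting and sweeping

Put $K=\|V\|+\beta_0$. A site $k$ is *$r$-removable* for $L$ if for every $v\in\mathbb C^2$ there is $w$, supported in $B(k,r)$, with
$$\|ve_k-Lw\|\le |v|/2 .$$

**Lemma 2.** *Let $r$ be large and $N=r^\chi$. Let $L=D+a$, where $a$ is a coefficient supported in $B(0,r)$ with $\|a\|\le K$. Let $B=B(k_0,N)$, where $k_0$ is not $N$-resonant. Assume one of the following:*

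* *(i) $a$ does not depend on $\varphi$;*
* *(ii) for each $j$, at most $r^{2b+2}$ sites $(l,j)\in B$ are not $r$-removable.*

*Then every $y$ supported in $B(k_0,N/2)$ satisfies*
$$\|y-LL_B^{-1}y\|\le2^{-r/2}\|y\| .$$

*Proof.* By the definition of the norm, we may assume $y=ve_k$ with $|v|=1$ and $k\in B(k_0,N/2)$.

In case (ii), let $X=\mathbb Z^b$. In case (i), let $X$ be the set of sites with the same $l$-component as $k$. In both cases $L$ and $L_B$ commute with $P_X$. So $L_B^{-1}y$ is supported in $X$, and at a removable site of $X$ we may choose $w$ supported in $X$. In both cases, for each $j$, the set $X\cap B$ contains at most $r^{2b+2}$ non-removable sites $(l,j)$.

*Step 1: the cluster of the source.* Suppose that a site $k'=(l,j)$ satisfies $\big||j|^2-|\omega\cdot l|\big|\ge2K$. Given $v'\in\mathbb C^2$, solve $Dw=v'e_{k'}$ with $w$ supported at $k'$. The error $v'e_{k'}-Lw=-aw$ has norm at most $|v'|/2$, so $k'$ is removable. Thus every non-removable site satisfies
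$$\big||j|^2-|\omega\cdot l|\big|<2K.\tag{8}$$

Put $W=3r^2$. Consider the graph whose vertices are $k$ and the non-removable sites of $X\cap B$, with an edge between vertices at distance at most $2W$. Let $\Gamma$ be the component of $k$.

The set $\Gamma\setminus\{k\}$ is connected by steps of length at most $4W$. By (8), along such a step $|j|^2$ changes by at most $4K+4W|\omega|\le r^3$. Also $j$ changes by at most $4W\le r^3$. By Lemma 1, at most $r^{3c_d}$ values of $j$ occur in $\Gamma\setminus\{k\}$. Therefore
$$\#\Gamma\le1+r^{3c_d+2b+2},\qquad 2W\,\#\Gamma\le12\,r^{\chi_0-1}\le N/2 .$$
So every site within distance $2W$ of $\Gamma$ lies in $B(k,N/2)\subset B$. Since $\Gamma$ is a component, every site of
$$\Sigma=\{k'\in X:\ 0<\operatorname{dist}(k',\Gamma)\le2W\}$$
is removable.

*Step 2: cut.* Let $S\subset B$ be the set of sites within distance $W$ of $\Gamma$. Put
$$\tilde w=L_B^{-1}y,\qquad w_0=P_S\tilde w,\qquad y_0=y-Lw_0 .$$
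We have $y=P_SL\tilde w$, and $D$ commutes with $P_S$. Hence
$$y_0=P_S(a\tilde w)-aP_S\tilde w .$$
By (7), $\|y_0\|\le2KN^\mu$. A site $k'$ can lie in the support of $y_0$ only if $B(k',r)$ meets both $S$ and its complement. So $y_0$ is supported in $\Sigma_0$, where
$$\Sigma_i=\{k'\in X:\ |\operatorname{dist}(k',\Gamma)-W|\le(2i+1)r\}.$$

*Step 3: sweep.* Let $I=\lceil r\rceil$. Since $(2I+1)r<W$, we have $\Sigma_i\subset\Sigma$ for all $i\le I$.

Suppose that $i<I$ and that $y_i$ is supported in $\Sigma_i$. Apply removability to each Fourier mode of $y_i$ and add the results. This gives $w_{i+1}$, supported in $X$ within distance $r$ of $\Sigma_i$, such that
$$y_{i+1}:=y_i-Lw_{i+1}\qquad\text{satisfies}\qquad\|y_{i+1}\|\le\|y_i\|/2 .$$
Both $w_{i+1}$ and $y_{i+1}$ are supported in $\Sigma_{i+1}$. After $I$ steps, $w=w_0+\dots+w_I$ satisfies
$$y=Lw+y_I,\qquad\|y_I\|\le2KN^\mu\,2^{-r}.$$

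*Step 4: conclusion.* On functions supported in $B$, consider the operator
$$E=1-LL_B^{-1}=-(1-P_B)\,a\,L_B^{-1}.$$
By (7), $\|E\|\le KN^\mu$. The functions $w$, $y$, $y_I$ are all supported in $B$. So $Lw=L_Bw$, and hence $ELw=0$. Therefore, for large $r$,
$$\|Ey\|=\|Ey_I\|\le2K^2r^{2\mu\chi}\,2^{-r}\le2^{-r/2}.\qquad∎$$

## 5. Few resonances for most parameters

From now on the parameter is $p=(\xi,\lambda)\in Q=[0,1]\times\Lambda$. We will take $\varepsilon=\varepsilon_0\xi$. The symbol $\partial$ stands for either $\partial_\xi$ or $\partial_\lambda$, and $\partial^2$ for its square.

**Lemma 3.** *Let $N$ be large. Let $L(p)=D+a(p)$, where $a(p)$ is a $C^1$ family of coefficients with*
$$\|a-V\|\le\beta_0/2,\qquad\|\partial a\|\le\beta_0/18\qquad\text{on }Q.$$
*There is a compact set $\mathcal G\subset Q$ with $|Q\setminus\mathcal G|\le C/N$ such that, for every $p\in Q$ with $\operatorname{dist}(p,\mathcal G)<N^{-\tau-2}$:*

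1. *the site $0$ is not $N$-resonant for $L(p)$;*
2. *for each $j$, every ball of radius $N^\chi$ contains at most $N^{2b+2}$ sites $(l,j)$ that are $N$-resonant for $L(p)$.*

*Proof.* Put $\rho=N^{-\tau}$ and $A_j(p)=L(p)_{B((0,j),N)}$. This is a Hermitian matrix of size at most $CN^b$. Define
$$\Theta_j(p)=\{\theta\in\mathbb R:\ A_j(p)+\theta Y\text{ has an eigenvalue in }(-3\rho,3\rho)\},$$
$$\mathcal G=\{p\in Q:\ 0\notin\Theta_0(p),\ \text{ and }\ |\Theta_j(p)|\le N^{2b+2}\rho\ \text{ for all }j\in\mathbb Z^d\}.$$
The condition $\theta\in\Theta_j(p)$ is open in $(p,\theta)$. By Fatou's lemma $|\Theta_j(p)|$ is lower semicontinuous, so $\mathcal G$ is compact.

*Properties 1 and 2.* Take $p'\in\mathcal G$ with $|p-p'|<N^{-\tau-2}$. For every $j$, the $L^2$ operator norm of $A_j(p)-A_j(p')$ is at most $CN|p-p'|\le\rho$. Translation in $l$ conjugates $L(p)_{B((l,j),N)}$ to $A_j(p)+(\omega\cdot l)Y$. So if $(l,j)$ is $N$-resonant for $L(p)$, then
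$$[\omega\cdot l-\rho,\ \omega\cdot l+\rho]\subset\Theta_j(p').$$
This gives property 1. For distinct sites $(l,j),(l',j)$ in a ball of radius $N^\chi$, (2) gives
$$|\omega\cdot(l-l')|\ge\gamma_0(2N^\chi)^{-\nu}>2\rho .$$
The corresponding intervals are therefore disjoint, and property 2 follows.

It remains to estimate $|Q\setminus\mathcal G|$.

*The case $|j|\ge2N$.* On $B((0,j),N)$, the eigenvalues of $-\Delta$ lie between $|j|^2/4$ and $9|j|^2/4$. The rest of $A=A_j(p)$ has $L^2$ operator norm at most $CN$. Hence $|j|^2/8\le A\le3|j|^2$, and $A^{1/2}$ has condition number at most $5$.

Let $\theta\in\Theta_j(p)$. Choose $w\neq0$ with $\|(A+\theta Y)w\|_{L^2}\le3\rho\|w\|_{L^2}$. The identity
$$(A^{1/2}YA^{1/2}+\theta)\,A^{1/2}w=A^{1/2}Y(A+\theta Y)w$$
shows that $-\theta$ is within $15\rho$ of an eigenvalue of the Hermitian matrix $A^{1/2}YA^{1/2}$. So $|\Theta_j(p)|\le CN^b\rho\le N^{2b+2}\rho$. These $j$ exclude no parameters.

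*The case $|j|<2N$.* Now $A_j$ has $L^2$ operator norm at most $CN^2$, so $\Theta_j(p)\subset[-CN^2,CN^2]$. Fix $\xi$ and $\vartheta\in\mathbb R$. Let $H$ be the compression of $-\Delta+a$ to $B((0,j),N)$. By (2), $H\ge\beta_0/2$. Since $\omega=\lambda\bar\omega$,
$$\partial_\lambda\big[\lambda^{-1}(A_j+\lambda\vartheta Y)\big]=-\lambda^{-2}H+\lambda^{-1}\partial_\lambda H\le-\beta_0/9 .$$
By the min–max principle, each ordered eigenvalue of the matrix in brackets decreases in $\lambda$ at rate at least $\beta_0/9$. If $\lambda\vartheta\in\Theta_j$, one of these eigenvalues lies in $(-6\rho,6\rho)$. Thus
$$|\{\lambda\in\Lambda:\ \lambda\vartheta\in\Theta_j(\xi,\lambda)\}|\le CN^b\rho .\tag{9}$$

With $j=0$ and $\vartheta=0$, this shows that the condition $0\notin\Theta_0$ excludes measure at most $CN^{b-\tau}\le C/N$. Next, integrate (9) over $|\vartheta|\le CN^2$ and $\xi\in[0,1]$, and sum over $j$. Fubini's theorem gives
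$$\sum_{|j|<2N}\int_Q|\Theta_j(p)|\,dp\le CN^{d+b+2}\rho .$$
By Markov's inequality, the conditions $|\Theta_j|\le N^{2b+2}\rho$ exclude measure at most $CN^{d-b}\le C/N$. ∎

## 6. The iteration

Put $\varepsilon=\varepsilon_0\xi$ and
$$N_0=\varepsilon_0^{-1/(4s+1)},\qquad N_n=N_0^{\kappa^n}\quad(n\ge-m).$$
Then $N_{n-1}=N_n^{1-\alpha}$ and $N_n=N_{n-m}^\chi$. We take $\varepsilon_0$ so small that $N_{-m}$ is large. In particular $N_{n+1}\ge2N_n$ for all $n\geq -m$. No constant below depends on $n$, $p$ or $\varepsilon_0$.

We construct cutoffs $\psi_n:Q\to[0,1]$ and corrections $h_n$. Each $h_n$ is a $C^2$ map from $Q$ to the $\mathbb R^2$-valued functions supported in $B(0,N_n)$. Write
$$u_n=\sum_{0\le i<n}h_i,\qquad F_n=F(u_n),\qquad\psi_{-1}=1 .$$
The induction hypotheses at stage $n\ge0$ are
$$\|h_i\|,\ \|\partial h_i\|\le N_i^{-s-1},\qquad\|\partial^2h_i\|\le N_i^{s}\qquad\text{on }Q,\text{ for }0\le i<n,\tag{10}$$
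$$\|F_n\|\le N_n^{-4s}\qquad\text{on }\{\psi_{n-1}=1\},\tag{11}$$
together with the conclusions of Steps 1 and 2 below at all earlier stages. They hold for $n=0$, because $u_0=0$ and $\|F_0\|=\varepsilon\|g\|\le CN_0^{-4s-1}$.

Assume them at stage $n$. Then $u_n$ is supported in $B(0,N_{n-1})$, and (5) and (10) give
$$\|u_n\|_{C^s},\ \|u_n\|,\ \|\partial u_n\|\le1,\qquad\|\partial^2u_n\|\le2N_{n-1}^s .\tag{12}$$

### Step 1. The truncated operator and the parameter set

Define $L_n=D+a_n$, where
$$a_n=\begin{cases}\Pi_{N_{n-m}}V&\text{if }n<m,\\ \Pi_{N_{n-m}}a[u_n]&\text{if }n\ge m.\end{cases}$$
By (5), (6) and (12),
$$\|a[u_n]-a_n\|\le CN_{n-m}^{b-s}\le CN_n^{-\mu-s/(2\chi)} .\tag{13}$$
For $n<m$ we also used $\varepsilon\le N_0^{-s}\le N_{n-m}^{-s}$. The second inequality follows from (4). The same bounds and the chain rule give
$$\|a_n-V\|\le CN_{-m}^{b-s}+C\varepsilon_0,\qquad\|\partial a_n\|\le C\varepsilon_0,\qquad\|\partial^2a_n\|\le CN_{n-1}^s .$$
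So $\|a_n\|\le K$, and Lemma 3 applies to $L_n$ with $N=N_n$. Let $\mathcal G_n$ be the set it provides. Put
$$\mathcal C_n=\mathcal G_0\cap\dots\cap\mathcal G_n,\qquad\delta_n=N_n^{-\tau-2},\qquad U_n=\{p\in Q:\operatorname{dist}(p,\mathcal C_n)<\delta_n\}.$$

To define $\psi_n$, convolve the indicator function of the $\delta_n/2$-neighbourhood of $\mathcal C_n$ in $\mathbb R^2$ with a standard mollifier of radius $\delta_n/4$, and restrict to $Q$. Then $\psi_n$ vanishes outside a compact subset of $U_n$, and $|\partial^i\psi_n|\le C\delta_n^{-i}$ for $i\le2$. Since $\delta_n\le\delta_{n-1}/4$,
$$\mathcal C_n\subset\{\psi_n=1\}\subset U_n\subset\{\psi_{n-1}=1\}.$$
In particular, the sets $U_n$ decrease, and (11) holds on $U_n$.

### Step 2. The approximate inverse

*Claim.* Let $p\in U_n$, and let $k$ be a site that is not $N_n$-resonant for $L_n$. Then, for all $y$ supported in $B(k,N_n/2)$,
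$$\big\|y-L_n(L_n)_{B(k,N_n)}^{-1}y\big\|\le2^{-N_{n-m}/2}\|y\| .\tag{14}$$

We apply Lemma 2 with $r=N_{n-m}$. If $n<m$, hypothesis (i) holds.

Let $n\ge m$. By (6) and (10),
$$\|a[u_n]-a[u_{n-m}]\|\le C\|u_n-u_{n-m}\|\le Cr^{-s-1}.$$
Together with (13) at stages $n$ and $n-m$, this gives
$$\|a_n-a_{n-m}\|\le Cr^{-\mu-s/(2\chi)}\le\tfrac14r^{-\mu}.$$
Suppose that $k'$ is not $r$-resonant for $L_{n-m}$. Given $v\in\mathbb C^2$, put $w=(L_{n-m})_{B(k',r)}^{-1}(ve_{k'})$. Since $p\in U_{n-m}$, we may use (14) at stage $n-m$. With (7), it gives
$$\|ve_{k'}-L_nw\|\le2^{-N_{n-2m}/2}|v|+\|a_n-a_{n-m}\|\,r^\mu|v|\le|v|/2 .$$
So $k'$ is $r$-removable for $L_n$. Property 2 of Lemma 3, at stage $n-m$, now gives hypothesis (ii). This proves the claim.

### Step 3. The correction

By property 1 of Lemma 3 and by (7), the inverse $G_n=(L_n)_{B(0,N_n)}^{-1}$ exists on $U_n$, and $\|G_n\|\le N_n^\mu$. Define
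$$y_n=\Pi_{N_n/2}F_n,\qquad h_n=-\psi_n\,G_n\,y_n,\tag{15}$$
with $h_n=0$ outside $U_n$. The map $h_n$ is $C^2$ on $Q$. Its values are real, because $L_n$ and the projections $\Pi_N$ commute with complex conjugation. By (11), on all of $Q$,
$$\|h_n\|\le\psi_nN_n^\mu\|F_n\|\le N_n^{\mu-4s}\le N_n^{-s-1}.\tag{16}$$

Next we bound $\partial^2h_n$ crudely. Write $A=(L_n)_{B(0,N_n)}$. Step 1, (6) and (12) give
$$\|\partial A\|+\|y_n\|+\|\partial y_n\|\le CN_n^2,\qquad\|\partial^2A\|+\|\partial^2y_n\|\le CN_n^2N_{n-1}^s .$$
Also
$$\partial G_n=-G_n(\partial A)G_n,\qquad\partial^2G_n=2G_n(\partial A)G_n(\partial A)G_n-G_n(\partial^2A)G_n .$$
So on $U_n$, the three factors $\psi_n,G_n,y_n$ and their first derivatives are bounded by $N_n^{4\mu}$. Their second derivatives are bounded by $N_n^{4\mu}N_{n-1}^s$. Each term in the Leibniz formula for $\partial^2h_n$ contains at most one second derivative. Hence, by (3),
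$$\|\partial^2h_n\|\le9N_n^{12\mu}N_{n-1}^s=9N_n^{12\mu+s-\alpha s}\le N_n^s .$$

Finally, apply Taylor's formula with step $\pm\eta$, where $\eta=N_n^{-2s-1}$ and the sign is chosen so as to stay in $Q$. With (16), it gives
$$\|\partial h_n\|\le\frac2\eta\,N_n^{\mu-4s}+\frac\eta2\,N_n^s\le N_n^{-s-1}.$$
This proves (10) at stage $n+1$. In particular $\|u_{n+1}\|_{C^s}\le1$.

### Step 4. The new error

Let $\psi_n(p)=1$. Taylor's formula and (15) give
$$F_{n+1}=(F_n-y_n)+(y_n-L_nG_ny_n)+(a[u_n]-a_n)h_n+R_n,$$
where $\|R_n\|\le C\|h_n\|^2$ by (6).

Consider the first term. Since $Du_n$ is supported in $B(0,N_n/2)$,
$$F_n-y_n=(1-\Pi_{N_n/2})\big(Vu_n-\varepsilon\Phi(\cdot,u_n)\big).$$
By (5) and (12), the $z$-derivatives of $u_n$ of order $i$ are bounded by $N_{n-1}^i$. The chain rule therefore gives $\|Vu_n-\varepsilon\Phi(\cdot,u_n)\|_{C^q}\le CN_{n-1}^q$. By (5) and (3),
$$\|F_n-y_n\|\le CN_n^{b-q}N_{n-1}^q=CN_n^{b-\alpha q}\le CN_n^{-8s-8}.$$

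By (14), (13), (16) and (11), the other three terms have total norm at most
$$\Big(2^{-N_{n-m}/2}+CN_n^{-s/(2\chi)}+CN_n^{2\mu-4s}\Big)\|F_n\|\le CN_n^{-4s-s/(2\chi)} .$$

By (4), we have $\kappa(4s+4)\le8s+8$ and
$$\kappa(4s+4)\le4s+\frac s{4\chi}+8\le4s+\frac s{2\chi}.$$
Since $N_{n+1}=N_n^\kappa$, we conclude that
$$\|F_{n+1}\|\le CN_{n+1}^{-4(s+1)} .\tag{17}$$
As $N_0$ is large, this implies (11) at stage $n+1$. The induction is complete.

## 7. Proof of the theorem

By (5) and (10),
$$\|h_n\|_{C^s}+\|\partial h_n\|_{C^s}\le2/N_n\qquad\text{on }Q.$$
So $u_n$ converges to a limit $u$ in $C^1(Q;C^s(\mathbb T^b))$, and hence in $C^1(Q;H^s)$. If $\xi=0$, then $F(0)=0$, and (15) gives $h_n=0$ for all $n$ by induction. Thus $u(0,\lambda)=0$.

Let $\mathcal C=\bigcap_n\mathcal C_n$. Let $\mathcal C_\infty$ be its image under $(\xi,\lambda)\mapsto(\varepsilon_0\xi,\lambda)$, and regard $u$ as a function of $(\varepsilon,\lambda)$. The set $\mathcal C_\infty$ is compact.

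**(a)** On $\mathcal C$, every $\psi_n$ equals $1$, so $F(u_n)\to0$ by (11). Since $u_n\to u$ in $C^2(\mathbb T^b)$, we get $F(u)=0$.

**(b)** By Lemma 3,
$$1-\frac{|\mathcal C_\infty|}{\varepsilon_0}=|Q\setminus\mathcal C|\le\sum_{n\ge0}\frac C{N_n}\le\frac{2C}{N_0}=2C\varepsilon_0^{1/(4s+1)} .$$

**(c)** Let $V,f,g$ be $C^\infty$, and fix $p\in\mathcal C$. We keep the sequence $u_n$ already constructed. Suppose that, for some integer $\sigma\ge s$,
$$\|F_n\|=O(N_n^{-4\sigma})\qquad(n\to\infty).\tag{18}$$
This holds for $\sigma=s$ by (11).

By (5) and the first inequality of (16), $\|h_n\|_{C^\sigma}=O(N_n^{\mu-3\sigma})$. So $u_n$ converges in $C^\sigma$, and $a[u_n]$ is bounded in $C^\sigma$. Hence, for $n\ge m$, (13) holds with $\sigma$ in place of $s$ and with a constant independent of $n$.

Now repeat Step 4 with $\sigma$ in place of $s$, and with $q$ replaced by an integer $q'$ such that $\alpha q'\ge8\sigma+8+b$. Estimate (14) is unchanged, and the inequalities (4) remain true. Then (17) becomes
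$$\|F_{n+1}\|=O\big(N_{n+1}^{-4(\sigma+1)}\big),$$
which is (18) for $\sigma+1$. By induction, (18) holds for every $\sigma\geq s$. So $u_n$ converges in every $C^\sigma$, and $u(p)\in C^\infty(\mathbb T^b)$. ∎

**Remark.** We used only that $\Phi$ is $C^q$ and that $\partial_u\Phi$ is symmetric. The proof therefore covers every Hamiltonian nonlinearity $\Phi=\nabla_u\mathcal H(\varphi,x,u)$ with $\mathcal H\in C^{q+1}$.
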